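\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\proof}{\noindent{\bf Proof:\enspace}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title{Induced Oriented Trees in All Orientations of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R(n)$ be the least order of a graph all of whose orientations contain
every oriented $n$-vertex tree as an induced subdigraph. Kohayakawa, \L uczak,
and R\"odl proved in 1996 that $n^2/2\le R(n)=O(n^4\ln n)$. We prove that
$R(n)=O(n^2\ln n)$, which determines the exponent. More generally, for
$3\le d\le\sqrt{N\ln N}$, with high probability every orientation of the random
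graph $G(N,d/N)$ contains induced copies of all oriented trees of order at most
$cd/\ln d$, where $c>0$ is absolute. This is sharp apart from the value of $c$.
\end{abstract}

\section{Introduction}

Kohayakawa, \L uczak, and R\"odl \cite{KLR} studied how small a graph can be if
each of its orientations contains a prescribed oriented tree as an induced
subdigraph. For a graph $G$ and an oriented graph $H$, write $G\to H$ when every
orientation of $G$ contains an induced copy of $H$. Let $\vec P_n$ be the
directed path with $n$ vertices.

\begin{theorem}\label{KLR}{\rm\cite{KLR}}
Some graph $G$ with $O(n^4\ln n)$ vertices and $O(n^6\ln^2n)$ edges satisfies
$G\to T$ for every oriented tree $T$ of order $n$. If $G\to\vec P_n$, then $G$
has at least $n^2/2$ vertices and $\Omega(n^3)$ edges.
\end{theorem}

The problem comes from a theorem of Cochand and Duchet \cite{CD}, extending work
of R\"odl \cite{Ro}: for every acyclic $H$ there is a graph $G$ with $G\to H$.

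\begin{definition}
A graph $G$ is {\em $n$-forcing} if $G\to T$ for every oriented tree $T$ with at
most $n$ vertices. The least order of an $n$-forcing graph is $R(n)$.
\end{definition}

Theorem \ref{KLR} places the exponent of $R(n)$ between 2 and 4. It was also
shown in \cite{KLR} that $O(n^2\ln n)$ vertices and $O(n^3\ln^2n)$ edges suffice
when only acyclic orientations of $G$ are allowed. For arbitrary orientations,
the best previous bound that we know is due to Banakh, Idzik, Pikhurko, Protasov,
and Pszczo\l a \cite{BIPPP}, who reduced the constant to obtain $R(n)<99n^4\ln n$
for large $n$. We show that the bounds for acyclic orientations hold for all
orientations.

\begin{theorem}\label{main}
For every $n\ge2$ there is an $n$-forcing graph with $O(n^2\ln n)$ vertices and
$O(n^3\ln^2n)$ edges. In particular, $R(n)=n^{2+o(1)}$.
\end{theorem}

Thus both lower bounds in Theorem \ref{KLR} have the correct exponent. A factor
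$\ln n$ remains between the bounds on $R(n)$. We derive Theorem \ref{main} from
a statement about random graphs that is sharp up to a constant factor.

\begin{theorem}\label{random}
If $3\le d\le\sqrt{N\ln N}$ and $n\le10^{-10}d/\ln d$, then $G(N,d/N)$ is
$n$-forcing with probability tending to $1$ as $N\to\infty$.
\end{theorem}

The chromatic number of $G(N,d/N)$ has order $d/\ln d$, so Theorem \ref{random}
is related to Burr's conjecture \cite{Bu} that every orientation of a
$(2n-2)$-chromatic graph contains every oriented tree of order $n$, not
necessarily induced. Fan, Lu, and Chen \cite{FLC} proved that chromatic number
$O(n\ln n)$ suffices. By \cite[Theorem 4]{Mu}, a digraph of order $N$ that omits
an oriented tree of order $n$ has an independent set of size at least $N/(24n)$;
this gives the non-induced version of Theorem \ref{random}. For undirected trees
of bounded degree, Gir\~ao and Hurley \cite{GH} found induced copies in graphs
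whose small subgraphs have average degree at most $12/5$. Our trees have no
degree restriction.

The upper bounds for arbitrary orientations in \cite{KLR,BIPPP} embed the tree
greedily, giving each new vertex more candidates than all the earlier vertices
together can exclude. For a long path we can afford only $O(\ln n)$ candidates
at each step, and the earlier vertices may exclude all of them. We therefore look
ahead and avoid the vertices from which this would happen.

In Section 2 we list the properties of the random graph that we use. In
Section 3 we find, in any orientation, a sequence of small sets in which each
vertex has both in-neighbors and out-neighbors in every later set. Section 4
contains the embedding. In Section 5 we show that Theorem \ref{random} is sharp
and that binomial random graphs cannot yield $R(n)=O(n^2)$. Section 6 lists some
questions.

All graphs are finite and simple. We write $\Gamma(U)$ for the set of vertices
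having a neighbor in $U$. For vertex sets $X$ and $Y$, which may overlap,
$e(X,Y)$ is the number of ordered pairs $(x,y)\in X\times Y$ such that $xy$ is an
edge. In an orientation, these notions and the word ``neighbor'' refer to the
underlying graph. If $\xi$ is a sum of independent indicator variables with mean
$\mu$, then the Chernoff bounds give, for $t>0$,
\begin{equation}\label{chernoff}
\Pr(\xi\ge t)\le(\ee\mu/t)^t\qquad\mbox{and}\qquad\Pr(\xi<\mu/2)\le \ee^{-\mu/8}.
\end{equation}
We do not optimize constants.

\section{The Host Graph}

Theorem \ref{random} is vacuous when $d<10^{10}$. In Sections 2--4 we therefore
assume that $N$ is sufficiently large and that $10^{10}\le d\le\sqrt{N\ln N}$.
Set
$$p=d/N,\qquad\lambda=\ln d,\qquad s=\lceil10^7\lambda/p\rceil,\qquad k=ps.$$
Note that $10^7\lambda\le k\le2\cdot10^7\lambda$.

\begin{definition}
A graph of order $N$ is {\em typical} if the following hold.
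\begin{itemize}
\item[\rm(A)] $e(X,Y)\le20p|X||Y|+20\lambda(|X|+|Y|)$ for all vertex sets $X,Y$.
\item[\rm(B)] $e(X,Y)\ge ks/5$ whenever $|X|=|Y|=s$.
\item[\rm(C)] Any two distinct vertices have at most $30\lambda$ common neighbors.
\item[\rm(D)] Every set of $z\le N^{1/6}$ vertices spans at most $4z$ edges.
\end{itemize}
\end{definition}

\begin{lemma}\label{typical}
With probability tending to $1$, the graph $G(N,p)$ is typical.
\end{lemma}
\proof
For given $X$ and $Y$, let $\xi$ count the edges with one endpoint in $X$ and the
other in $Y$. Then $\xi$ is binomial, and $\xi\le e(X,Y)\le2\xi$.

For (A), we may assume that $1\le|X|\le|Y|=y$. Let $t=10p|X|y+10\lambda y$ and
$\theta=\min\{1,py\}$. Since $\E\xi\le p|X|y$, we have
$\ee\,\E\xi/t\le\ee\theta/10\le\theta/\ee$. By (\ref{chernoff}),
$$\Pr(\xi\ge t)\le(\theta/\ee)^{10\lambda y}\le\theta^{3y}d^{-10y}.$$
Given $y$, there are at most $(\ee N/y)^{2y}\le(\ee d/\theta)^{2y}$ choices for
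$X$ and $Y$. The product of these bounds is at most
$(\theta/2)^y\le py2^{-y}$. Summing over $y$ shows that (A) fails with
probability at most $2p=o(1)$.

For (B), we have $\E\xi\ge p\binom s2\ge2ks/5$, so
$\Pr(\xi<ks/5)\le\ee^{-ks/20}$. There are at most
$(\ee N/s)^{2s}\le\ee^{2\lambda s}$ choices for $X$ and $Y$. Hence (B) fails with
probability at most $\ee^{-s}=o(1)$.

For (C), the number of common neighbors of two vertices is binomial with mean at
most $d^2/N$. If $d\ge N^{1/3}$, then the mean is at most $\ln N$ and
$30\lambda\ge10\ln N$. Otherwise, the mean is at most $N^{-1/3}$ and
$30\lambda\ge30$. In both cases (\ref{chernoff}) bounds the failure probability
for one pair by $N^{-10}$.

For (D), the probability that some set of size $z\le N^{1/6}$ spans at least $4z$
edges is at most $N^z(pz)^{4z}\le(N^{-1/3}\ln^2N)^z$. The sum over $z\ge1$ tends
to 0. \qed

\section{Layers in an Orientation}

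Fix a typical graph $G$ and an arbitrary orientation of it. We first show that
every set of vertices has a small subset that receives many edges from nearly all
of its members. As in the work of Fisher and Ryan \cite{FR} and of Alon et
al.~\cite{ABKKW} on tournaments, a fractional version of such a subset comes from
a symmetric game.

\begin{lemma}\label{dominate}
Every $W\subseteq V(G)$ has a subset $L$ with $|L|\le2s$ such that all but at
most $2s$ vertices of $W$ have at least $k/20$ out-neighbors in $L$.
\end{lemma}
\proof
If $|W|\le2s$, then take $L=\emptyset$. Otherwise, for $s$-subsets $X,Y$ of $W$,
let $\vec e(X,Y)$ count the edges with tail in $X$ and head in $Y$. The matrix
with entries $\vec e(X,Y)-\vec e(Y,X)$ is skew-symmetric, so the game it defines
has value 0. By the Minimax Theorem, there is a random $s$-subset $Y$ of $W$ such
that $\E\,\vec e(X,Y)\ge\E\,\vec e(Y,X)$ for every $X$. Since
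$\vec e(X,Y)+\vec e(Y,X)=e(X,Y)$, property (B) yields
$\E\,\vec e(X,Y)\ge ks/10$.

For $x\in W$, let $\mu(x)$ be the expected number of out-neighbors of $x$ in $Y$.
We have shown that $\mu$ has average at least $k/10$ on every $s$-subset of $W$.
Hence fewer than $s$ vertices have $\mu(x)<k/10$.

Form $L$ by including each $y\in W$ independently with probability $\Pr(y\in Y)$.
Call $x$ {\it unlucky} if $\mu(x)\ge k/10$ but $x$ has fewer than $k/20$
out-neighbors in $L$. By (\ref{chernoff}), each vertex is unlucky with
probability at most $\ee^{-k/80}\le1/d$. Thus the expected number of unlucky
vertices is at most $N/d=s/k\le s/3$. Also $\E|L|=s$. By Markov's Inequality, in
some outcome $|L|\le2s$ and at most $s$ vertices are unlucky. \qed

Repeated removal of dominating sets is a known way to find non-induced oriented
trees; see \cite{AHLRT,FLC}. For induced trees we also need an upper bound on the
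degrees into these sets.

\begin{lemma}\label{layers}
If $9sM<N$, then there are disjoint sets $L_0,\ldots,L_M\subseteq V(G)$, with
$L_0\ne\emptyset$, such that for $i<j$ every vertex of $L_i$ has at least $k/20$
out-neighbors, at least $k/20$ in-neighbors, and at most $100k$ neighbors in
$L_j$.
\end{lemma}
\proof
We choose $L_M,\ldots,L_1$ in this order, starting with $W=V(G)$. Apply Lemma
\ref{dominate} to $W$ in the given orientation and in its reverse, and let $L_j$
be the union of the two resulting sets. Thus $|L_j|\le4s$, and at most $4s$
vertices of $W$ violate one of the two lower bounds. For every $s$-set $X$,
property (A) gives
$$e(X,L_j)\le80ks+100\lambda s\le100ks,$$
so fewer than $s$ vertices violate the upper bound. Delete from $W$ the set $L_j$
and all the violating vertices. Each step deletes at most $9s$ vertices, so a
nonempty set remains after $M$ steps. Let it be $L_0$. \qed

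\section{Embedding the Tree}

We keep $G$ and its orientation fixed. Let $T$ be an oriented tree of order $n$,
where $n\le10^{-10}d/\lambda$. The function $d^2/\ln d$ is increasing in our
range, so $d^2/\lambda\le2N$. Therefore
\begin{equation}\label{small}
kn\le d/500\qquad\mbox{and}\qquad pn\le2\cdot10^{-10}.
\end{equation}
Let $m=\lceil2\lambda\rceil$. Then $4<m\le3\lambda$ and $2^{m-1}\ge d/2>100kn$.

Choose any root in $T$. {\it Level $t$} consists of the vertices at distance $t$
from the root in the underlying tree. Let $n_t$ be its size, with $n_t=0$ for
$t<0$, and let $h$ be the last nonempty level. For $1\le t\le h$, put
$$c_t=\sum_{i=t-7}^{t}n_i+\left\lceil\frac1m\sum_{i=t-2m+1}^{t}n_i\right\rceil.$$
The sum $M=c_1+\cdots+c_h$ is at most $8n+2n+h\le11n$. By (\ref{small}), we have
$9sM\le99kn/p<N$, so Lemma \ref{layers} applies. Let $V_0=L_0$, and group
$L_1,\ldots,L_M$ in order into sets $V_1,\ldots,V_h$, where $V_t$ is the union of
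$c_t$ consecutive layers. These sets have the following property.
\begin{itemize}
\item[$(*)$] For $i<t$, every vertex of $V_i$ has at least $c_tk/20$
out-neighbors, at least $c_tk/20$ in-neighbors, and at most $100c_tk$ neighbors
in $V_t$.
\end{itemize}

We will embed level $t$ in $V_t$. In order to stay out of a set $Z\subseteq V_t$,
we stay out of its {\it shadow} one step earlier. For $t\ge1$, this is the set
$$\sigma(Z)=\{v\in V_{t-1}:\ v\mbox{ has at least }c_tk/100
\mbox{ neighbors in }Z\}.$$

\begin{lemma}\label{shadow}
If $Z\subseteq V_t$ with $t\ge1$ and $|Z|\le200c_tkn$, then
$|\sigma(Z)|\le|Z|/(2c_t)$. If in addition $|Z|\le k^2$, then
$|\sigma(Z)|\le600|Z|/k$.
\end{lemma}
\proof
Let $F=\sigma(Z)$. By (A),
$$\frac{c_tk}{100}|F|\le e(F,Z)\le(20p|Z|+20\lambda)|F|+20\lambda|Z|.$$
By (\ref{small}) and the choice of $k$, each of $20p|Z|$ and $20\lambda$ is at
most $c_tk/400$. Hence $|F|\le4000\lambda|Z|/(c_tk)\le|Z|/(2c_t)$.

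If also $|Z|\le k^2$, then $|F\cup Z|\le3|Z|/2\le N^{1/6}$, since $k=O(\ln N)$.
The sets $F$ and $Z$ are disjoint, so (D) gives $k|F|/100\le e(F,Z)\le6|Z|$. \qed

Iterating the shadow lets us avoid the neighbors of a whole set over an interval
of levels. The general idea of dealing in advance with vertices that have many
unavailable neighbors appears in \cite{ABCRSS} and \cite{GH}, where neighbors are
reserved for such vertices. Here we avoid these vertices altogether.

\begin{definition}
A {\em guard} is a triple $(U,a,b)$ with $1\le a\le b\le h$,
$U\subseteq V_0\cup\cdots\cup V_{a-1}$, and $|U|\le n$. Its {\em forbidden sets}
$Z_t\subseteq V_t$ are given by $Z_b=\Gamma(U)\cap V_b$ and
$$Z_t=\begin{cases}
\sigma(Z_{t+1})\cup(\Gamma(U)\cap V_t)&\mbox{for }a\le t<b,\\
\sigma(Z_{t+1})&\mbox{for }0\le t<a.
\end{cases}$$
\end{definition}

The set $U$ will consist of vertices already used, so a guard must be introduced
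while the embedding is in progress. This is harmless at a level where its
forbidden set is empty.

\begin{lemma}\label{empty}
Let $(U,a,b)$ be a guard.
\begin{itemize}
\item[\rm(i)] If $a\ge m$, then $Z_{a-m}=\emptyset$.
\item[\rm(ii)] If $a\ge4$ and $|U|\le mc_{a-1}$, then $Z_{a-4}=\emptyset$.
\end{itemize}
\end{lemma}
\proof
By $(*)$, we have $|\Gamma(U)\cap V_t|\le100c_tk|U|$ for $a\le t\le b$. Downward
induction on $t$, using Lemma \ref{shadow}, now gives
$$|Z_t|\le200c_tk|U|\quad\mbox{and}\quad|\sigma(Z_t)|\le100k|U|
\qquad(a\le t\le b).$$
In particular, $|Z_{a-1}|\le100k|U|$. Lemma \ref{shadow} continues to apply, and
from here each step down at least halves the size. Thus
$|Z_{a-m}|\le100kn/2^{m-1}<1$, which proves (i).

Under the hypothesis of (ii), the first part of Lemma \ref{shadow} gives
$$|Z_{a-2}|\le\frac{100k|U|}{2c_{a-1}}\le50km\le k^2.$$
The second part then gives $|Z_{a-3}|\le30000m\le90000\lambda<k/100$. A set this
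small has empty shadow. \qed

We use (i) to avoid the neighbors of vertices at least $2m$ levels back, and (ii)
for vertices between $8$ and $2m$ levels back. Property (C) takes care of the
most recent levels.

\begin{theorem}\label{embed}
The given orientation of $G$ contains an induced copy of $T$.
\end{theorem}
\proof
We embed $T$ level by level, one vertex at a time. Let $U_i\subseteq V_i$ denote
the image of level $i$, with $U_i=\emptyset$ for $i<0$. For each $g\in\{4,m\}$
and each positive multiple $a$ of $g$ with $a\le h$, we use a guard $(U,a,b)$ of
{\it type $g$}, where $b=\min\{a+g-1,h\}$ and
$$U=\bigcup_{i\le a-m}U_i\quad\mbox{if }g=m,\qquad\qquad
U=\bigcup_{i=a-2m}^{a-4}U_i\quad\mbox{if }g=4.$$
This guard is determined as soon as level $a-g$ has been embedded. When $g=4$,
the definition of $c_{a-1}$ yields $|U|\le mc_{a-1}$. Hence Lemma \ref{empty}
gives $Z_{a-g}=\emptyset$ for both types. We maintain, for every guard,
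\begin{equation}\label{avoid}
U_t\cap Z_t=\emptyset\qquad\mbox{for }a-g\le t\le b.
\end{equation}
The case $t=a-g$ is automatic. Say that the guard is {\it active} at level $t$ if
$a-g<t\le b$. This requires $t-g<a<t+g$, so at most two guards of each type are
active at any level.

Map the root to any vertex of $V_0$. Now let $u$ be the next vertex to be
embedded, in level $t\ge1$, and let $x\in U_{t-1}$ be the image of its parent.
A {\it candidate} is a vertex of $V_t$ joined to $x$ by an edge with the direction
required by $T$. By $(*)$, there are at least $5c_tk/100$ candidates.

For each guard active at level $t$, (\ref{avoid}) gives $x\notin Z_{t-1}$. Since
$\sigma(Z_t)\subseteq Z_{t-1}$, fewer than $c_tk/100$ candidates lie in $Z_t$. At
least $c_tk/100$ candidates therefore avoid the forbidden sets of all active
guards.

Let $Y$ consist of the images chosen so far in levels $t-7,\ldots,t$, other than
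$x$. We have $|Y|\le c_t$. By (C), the number of candidates in $Y\cup\Gamma(Y)$
is at most $(30\lambda+1)c_t$, which is less than $c_tk/100$. Map $u$ to a
candidate $y$ that avoids $Y\cup\Gamma(Y)$ and the forbidden sets of the active
guards. This preserves (\ref{avoid}), and $y$ has not been used before.

It remains to check that $x$ is the only earlier image adjacent to $y$. By the
choice of $y$, we need only consider $U_i$ with $0\le i\le t-8$. There are two
cases.

\smallskip
{\it Case 1: $i\le t-2m$.} Take the guard of type $m$ with
$a=m\lfloor t/m\rfloor$. Since $a>t-m$, we have $i\le a-m$.

\smallskip
{\it Case 2: $t-2m<i\le t-8$.} Take the guard of type $4$ with
$a=4\lfloor t/4\rfloor$. Since $t-3\le a\le t$, we have $a-2m\le i\le a-4$.

\smallskip
In each case $U_i\subseteq U$ and $a\le t\le b$. Thus the guard is active and
$\Gamma(U_i)\cap V_t\subseteq Z_t$, so $y\notin\Gamma(U_i)$. The resulting copy
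of $T$ is induced, and its edges have the required directions. \qed

Lemma \ref{typical} and Theorem \ref{embed} together prove Theorem \ref{random}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}:\enspace}
We may assume that $n$ is large, since an $n$-forcing graph is $n'$-forcing for
$n'<n$. Let $N=\lceil10^{21}n^2\ln n\rceil$ and $d=\sqrt{N\ln N}$. Then
$\ln N\le3\ln n$, and so
$$d/\ln d\ge\sqrt{N/\ln N}\ge10^{10}n.$$
A typical graph exists by Lemma \ref{typical}, and it is $n$-forcing by Theorem
\ref{embed}. By (A), it has $O(dN)=O(n^3\ln^2n)$ edges. The last assertion
follows from the lower bound in Theorem \ref{KLR}. \qed

\section{Lower Bounds for Random Graphs}

Given a proper coloring of $G$, orient each edge toward the endpoint with the
larger color. No directed path then has more vertices than there are colors. This
familiar argument shows that $G\to\vec P_n$ requires $\chi(G)\ge n$.
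\L uczak \cite{Lu} determined the asymptotic chromatic number of sparse random
graphs. We need only the consequence that, when $d$ exceeds a suitable constant
and $d=o(N)$,
\begin{equation}\label{chi}
\chi(G(N,d/N))\le\frac{3d}{4\ln d}
\end{equation}
with probability tending to 1. Hence the order $d/\ln d$ in Theorem \ref{random}
is best possible.

Allowing a larger edge probability cannot remove the logarithm from Theorem
\ref{main}; it could save at most a factor of order $\ln\ln n$.

\begin{theorem}\label{lower}
If $N\le n^2\ln n/(6\ln\ln n)$, then for every $p=p(n)$ the probability that
$G(N,p)\to\vec P_n$ tends to $0$ as $n\to\infty$.
\end{theorem}
\proof
Let $N_0=\lfloor n^2\ln n/(6\ln\ln n)\rfloor$ and $p_0=(6\ln\ln n)/n$. If
$p\le p_0$, then we may view $G(N,p)$ as a subgraph of $G(N_0,p_0)$. Since
$p_0N_0=(1+o(1))n\ln n$, (\ref{chi}) shows that the chromatic number is less than
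$n$ with probability tending to 1.

If $p>p_0$, then fix an ordering of the vertices in advance and orient every edge
forward. Put $x=pn$. For large $n$, the expected number of induced copies of
$\vec P_n$ is
$$\binom Nn p^{n-1}(1-p)^{\binom{n-1}2}
\le\frac1p\left(\frac{\ee Np}{n}\,\ee^{-p(n-3)/2}\right)^n
\le n\left(x\,\ee^{1-x/3}\ln n\right)^n.$$
This tends to 0, because $x>6\ln\ln n$. \qed

\section{Open Problems}

The main remaining question concerns the logarithmic factor.

\smallskip\noindent
1. Is $R(n)=O(n^2)$? We do not know this even for the single tree $\vec P_n$ and
acyclic orientations. By Theorem \ref{lower}, a positive answer needs a host
other than a binomial random graph.

\smallskip\noindent
2. For $d$ much larger than $\sqrt{N\ln N}$, what is the order of the largest $n$
such that $G(N,d/N)$ is $n$-forcing?

\smallskip\noindent
3. What is the best constant in Theorem \ref{random} when $d\to\infty$ and
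$d\le\sqrt N$? Is the directed path asymptotically the hardest tree?

\smallskip\noindent
4. Is there an explicit $n$-forcing graph of order $n^{2+o(1)}$?

\end{document}
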